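\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\Aff{\mathbb A}
\newcommand\Gm{\mathbb G_m}
\newcommand\Sph{\mathbb S}
\newcommand\OO{\mathcal O}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\one{\mathbf 1}
\newcommand\hyp{\mathbf h}
\newcommand\sm{\smallsetminus}
\newcommand\MS{\mathrm{MS}}
\newcommand\MSp{\mathrm{MSp}}
\newcommand\BSp{\mathrm{BSp}}
\newcommand\KO{\mathrm{KO}}
\newcommand\KSp{\mathrm{KSp}}
\newcommand\GW{\mathrm{GW}}
\newcommand\HP{\mathrm{HP}}
\newcommand\HGr{\mathrm{HGr}}
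\newcommand\HGrb{\overline{\mathrm{HGr}}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\GrSp{\mathrm{GrSp}}
\newcommand\Alt{\mathrm{Alt}}
\newcommand\Spt{\mathrm{Spt}}
\newcommand\thom{\mathrm{th}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Borel classes without homotopy invariance]
{Quaternionic Grassmannian bundles and Borel classes without homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove $\Aff^1$-invariance from the quaternionic projective bundle theorem of Panin and Walter. The theorem holds over any base, for every symplectically oriented commutative ring in the motivic spectra of Annala, Hoyois and Iwasa, and for all quaternionic Grassmannian bundles. Cohomology is taken with logarithmic poles along the boundary of a natural compactification. This changes nothing for $\Aff^1$-invariant theories, while for every other theory the unmodified statement is false.

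We obtain Borel classes, the Cartan sum formula, the cohomology of $\BSp_{2n}$ and the universal property of symplectic cobordism in this generality. As an application, symplectic cobordism determines the homotopy symmetric Grothendieck--Witt groups of every quasi-compact quasi-separated scheme. The scheme may be singular, and $2$ need not be invertible.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic bundle $V$ of rank $2n$ on a scheme $X$ has a quaternionic projective bundle $\HP(V)$. It is the open part of $\Gr(2,V)$ where the form is nondegenerate on the tautological plane $U$. Panin and Walter \cite[Theorem 8.2]{PW} proved that its cohomology in a symplectically oriented theory $A$ is given by the formula familiar from topology,
\[
A(\HP(V))=A(X)[\zeta]/(\zeta^n-b_1\zeta^{n-1}+\cdots+(-1)^nb_n).
\]
Here $\zeta$ is the Borel class of $U$, and the formula defines the Borel classes $b_i$ of $V$. From it they derived the cohomology of the quaternionic Grassmannian bundles $\HGr(r,V)\subset\Gr(2r,V)$, the universal property of symplectic cobordism \cite{PW2}, and a Conner--Floyd theorem for the hermitian $K$-theory of regular schemes over $\ZZ[\frac12]$ \cite{PW3}.

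All of this assumes that $A(X)=A(X\times\Aff^1)$. Hermitian $K$-theory, the principal example, loses that property on singular schemes. Annala, Hoyois and Iwasa \cite{AHI} have developed a category $\MS_S$ of motivic spectra in which $\Aff^1$-invariance is replaced by excision for smooth blowups, and they have extended the theory of Chern classes and algebraic cobordism to it. Hoyois and Land \cite{HL} have shown that hermitian $K$-theory is represented there by a symplectically oriented ring. In this paper we prove the quaternionic bundle theorems for all such rings.

The hypothesis cannot just be deleted: the displayed formula, even for trivial bundles of rank $4$, implies that $A$ is $\Aff^1$-invariant (Proposition \ref{P:necessary}). One has to control the behaviour at infinity. The complement of $\HP(V)$ in $\Gr(2,V)$ is the smooth divisor $D$ of isotropic planes. Tang's Gysin map \cite{Tang} gives groups $A(\Gr(2,V),\log D)$ which lie in an exact sequence
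\[
\cdots\to A(\mathrm{Th}(N_D))\to A(\Gr(2,V))\to A(\Gr(2,V),\log D)\to\cdots
\]
and which map to $A(\HP(V))$. For an $\Aff^1$-invariant theory this last map is an isomorphism, by homotopy purity. So the next theorem contains that of Panin and Walter for theories represented by commutative ring spectra.

\begin{theorem}[Quaternionic projective bundle theorem]\label{T:HP}
Let $S$ be a quasi-compact quasi-separated scheme, and let $A$ be a homotopy commutative ring in $\MS_S$ with a symplectic Thom structure. Let $V$ be a symplectic bundle of rank $2n$ on an $S$-scheme $X$. The powers $\zeta^i$ extend canonically from $\HP(V)$ to classes in $A(\Gr(2,V),\log D)$, and this group is a free $A(X)$-module with basis $1,\zeta,\dots,\zeta^{n-1}$. The classes $b_i(V)\in A^{4i,2i}(X)$ determined by
\[
\zeta^n-b_1(V)\zeta^{n-1}+\cdots+(-1)^nb_n(V)=0
\]
commute with pullback, vanish for trivial $V$, and satisfy the Cartan sum formula.
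\end{theorem}

For $r\geq2$ the complement of $\HGr(r,V)$ in $\Gr(2r,V)$ is usually singular. Blowing up the Pfaffian ideals gives a smooth compactification $\HGrb(r,V)$ whose boundary $D$ has strict normal crossings. Let $\Lambda_n$ be the ring of symmetric polynomials in $y_1,\dots,y_n$, and let it act on $A(X)$ by sending the $i$-th elementary symmetric polynomial to $b_i(V)$. Let $\Pi_{r,n-r}$ be the set of partitions with at most $r$ parts, each at most $n-r$.

\begin{theorem}\label{T:HGr}
In the situation of Theorem \ref{T:HP}, for every $0\leq r\leq n$ the Borel classes of $U$ and $U^\perp$ induce an isomorphism
\[
A(X)\otimes_{\Lambda_n}(\Lambda_r\otimes\Lambda_{n-r})\xrightarrow{\ \cong\ }A(\HGrb(r,V),\log D).
\]
The Schur classes $s_\lambda(U)$ with $\lambda\in\Pi_{r,n-r}$ are a basis over $A(X)$.
\end{theorem}

Both theorems come from an equivalence of $A$-modules (Theorem \ref{T:module}), so they also hold with supports and with coefficients in any $A$-module. The following results involve no logarithmic poles. Write $\GW$ for the spectrum of \cite{HL} representing homotopy symmetric Grothendieck--Witt theory.

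\begin{theorem}\label{T:appl}
\textup{(a)} For $A$ as above, $A(\BSp_{2n})$ is the ring of homogeneous power series $A(S)[[b_1,\dots,b_n]]$.

\textup{(b)} Symplectic Thom structures on a homotopy commutative ring $A$ in $\MS_S$ correspond bijectively to homotopy ring maps $\MSp\to A$.

\textup{(c)} For every quasi-compact quasi-separated scheme $X$ there is a natural isomorphism
\[
\MSp^{*,*}(X)\otimes_{\MSp^{4*,2*}(\ZZ)}\GW^{4*,2*}(\ZZ)\xrightarrow{\ \cong\ }\GW^{*,*}(X).
\]
\end{theorem}

The proof in \cite{PW} starts from a stratification of $\HP^n$ whose strata are quotients of affine spaces. It passes from trivial bundles to general ones, and reaches the classifying spaces last. For us those strata are not cohomologically trivial, and we go in the opposite direction. The basic tool is a cofibre sequence
\[
M(\BSp_{2n-2};F)\to M(\BSp_{2n};F)\to M(\BSp_{2n};T^V\otimes F),
\]
valid for coefficients $F$ built from Thom spectra (\S\ref{S:homotopies}). It determines the cohomology of $\BSp_{2n}$ (\S\ref{S:thom}). In \S\ref{S:universal} we show that for the universal bundle the logarithmic poles make no difference, which settles Theorem \ref{T:HGr} in the universal case. We also show that the logarithmic Grassmannian bundle is itself built from Thom spectra. It can therefore be used as a coefficient $F$, and the cofibre sequence carries the theorem from $\BSp_{2n}$ down to $\BSp_0=S$ (\S\ref{S:main}).

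The closest earlier results without homotopy invariance work by reduction to the $\Aff^1$-invariant case. If $A$ is a module over the $\Aff^1$-invariant sphere, the logarithmic cohomology of a projective pair over the base is a value of an $\Aff^1$-invariant theory, the $\Aff^1$-colocalization of $A$ \cite{AHI2}. Park \cite{Park} has identified $\MS_S$ with the logarithmic category of Binda, Park and {\O}stv{\ae}r, and has deduced that smooth proper motives are $\Aff^1$-local over a perfect field with resolution of singularities. In those situations trivial bundles can be approached through \cite{PW}. We use neither result, and we impose neither restriction.

Several ideas are borrowed. The compactification is a relative form of the complete skew forms \cite{Thaddeus}. The homotopies of \S\ref{S:homotopies} extend the weighted homotopy invariance of \cite{AHI} to twisted coefficients. The use of weights to discard the boundary follows the pattern of Teleman's argument for coherent cohomology \cite{Teleman}, and the comparison of a parabolic subgroup with its Levi factor is known in Hodge cohomology \cite{Totaro}. The last step of the proof of Theorem \ref{T:appl}(c) is that of Conner and Floyd \cite{CF}.

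Two limits should be stated. We treat representable theories, and not the purely axiomatic ones which \cite{PW} also allows. And for flag bundles with three or more summands we calculate only the universal case (Corollary \ref{C:BSp}).

\section{Cohomology theories}\label{S:cohomology}

We collect the facts about motivic spectra which we need, and we define cohomology with logarithmic poles.

Fix a quasi-compact quasi-separated (qcqs) scheme $S$. For a scheme $X$, the stable symmetric monoidal $\infty$-category $\MS_X$ is obtained from Nisnevich sheaves of spectra on smooth $X$-schemes by imposing elementary blowup excision and inverting the pointed projective line \cite{AHI,AHI2}. It is a Zariski sheaf in $X$. For qcqs $X$ it is compactly generated and its unit $\one$ is compact.

A \emph{stack} will mean a quotient $X=[Y/G]$ of a smooth $S$-scheme by a product of general linear and symplectic groups. We write $\cB_n=\BSp_{2n}$ and $\Theta=[\Aff^1/\Gm]$. Let $\MS_X$ be the limit of the categories $\MS$ over all schemes mapping to $X$. Since $G$-torsors are Zariski locally trivial, this is also the limit over the \v Cech nerve of $Y\to X$, and pullback to $Y$ is conservative.

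For smooth $f\colon X\to B$ the pullback $f^*$ has a left adjoint $f_\sharp$, which satisfies base change and the projection formula. When $B$ is a scheme it is calculated as a colimit over the \v Cech nerve. We write
\[
M_B(X;F)=f_\sharp F.
\]
We omit $B$ if it is $S$, we omit $F$ if it is $\one$, and we suppress pullbacks of coefficients. The following facts are stated in the references for schemes. They are natural, so they pass to stacks through the limits and colimits just described.

\begin{enumerate}
\item[(M1)] \emph{Descent.} The functor $M_B(-;F)$ takes Mayer--Vietoris squares to pushouts. It takes the \v Cech nerve of a smooth cover to a colimit diagram if every map from a scheme lifts Zariski locally to the cover.

\item[(M2)] \emph{Blowups.} It takes the blowup square of a closed embedding of smooth $B$-stacks to a pushout \cite[Proposition 2.2]{AHI}. The case of general $F$ follows by checking on the generators of $\MS$.

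\item[(M3)] \emph{Thom spectra.} Let $\PP(E)$ be the bundle of lines in a vector bundle $E$ on $X$, and put $T^E=M_X(\PP(E\oplus\OO))/M_X(\PP(E))$. This object is invertible. It is functorial for inclusions of subbundles and symmetric monoidal for direct sums, and it is multiplicative on exact sequences \cite[\S\S3, 7]{AHI}. So $T^\xi$ is defined up to isomorphism for $\xi$ in the Grothendieck group $K_0(X)$ of vector bundles. We put $T=T^\OO$.

\item[(M4)] \emph{Gysin maps.} A \emph{pair} $(X,D)$ over $B$ is a smooth $B$-stack with a divisor which is smooth over $B$. A map of pairs is a map $g$ with $g^{-1}(D)=D'$ scheme-theoretically. There is an $\MS_B$-linear transformation
\[
\mathrm{gys}\colon M_B(X;F)\to M_B(D;T^{\OO(D)}\otimes F).
\]
It is natural in the pair, commutes with base change, and is compatible with $a_\sharp$ for smooth $a\colon B\to B'$. For $(\PP^1_B,\infty)$ and $F=\one$, its fibre is $M_B(0)$. After $\Aff^1$-localization it induces the homotopy purity equivalence. See \cite[Theorems 1.1 and 1.3]{Tang} and \cite[\S\S1--2]{AHI2}.
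\end{enumerate}

A \emph{ring} is a commutative monoid $A$ in the homotopy category of $\MS_S$, and modules are likewise taken in homotopy categories. For $F\in\MS_X$ put $A^{p,q}(F)=[F,T^q\otimes A[p-2q]]$. We write $A(F)$ for the bigraded group, and $A(X)$ when $F=\one$. Exchanging $T^2$ with $T^q$ is an even permutation of copies of an invertible object, so it is the identity. Hence classes of bidegree $(4i,2i)$ are central.

The inclusion $0\subset E$ induces the \emph{Euler map} $e\colon\one\to T^E$. Let $\Sph(E)$ be its fibre.

\begin{lemma}\label{L:sphere}
Let $E$ be a vector bundle of positive rank on $X$.

\textup{(a)} The colimit of $\one\to T^E\to T^{2E}\to\cdots$ is zero. Every $F\in\MS_X$ lies in the localizing subcategory generated by the $T^{kE}\otimes\Sph(E)\otimes F$ for $k\geq0$.

\textup{(b)} If $\ell$ is the tautological line bundle on $\PP(E)$, then $M_X(\PP(E);\Sph(\ell))\simeq\Sph(E)$, compatibly with the maps to $\one$.
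\end{lemma}

\begin{proof}
(a) The first assertion is local. For trivial $E$ the Euler map is null, because $0$ and $\infty$ are homotopic points of $\PP^1$ \cite[Theorem 4.1]{AHI}. Thus $\one$ is the colimit of the fibres of $\one\to T^{kE}$. The successive quotients of these fibres are the $T^{kE}\otimes\Sph(E)$.

(b) The blowup of $\PP(E\oplus\OO)$ along the zero section is $\PP(\ell\oplus\OO)$. The exceptional divisor is its zero section, and the divisor at infinity is unchanged. Apply (M2).
\end{proof}

For a pair put $M_B(X,\log D;F)=\fib(\mathrm{gys})$. The map of pairs $(X\sm D,\varnothing)\to(X,D)$ defines the \emph{defect}
\[
\delta_B(X,D;F)=\cofib\bigl(M_B(X\sm D;F)\to M_B(X,\log D;F)\bigr).
\]
The defect satisfies (M1) and vanishes for empty $D$. So it does not change if $X$ is replaced by an open neighbourhood of $D$.

If $g$ is a smooth map of pairs, then $M_B(X',\log D';F)\to M_B(X,\log D;g_\sharp F)$ is an equivalence, since this is so for the source and target of the Gysin map. Let
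\[
\Psi=M_B(B\times\Theta,\log(B\times0);-)\colon\MS_{B\times\Theta}\to\MS_B.
\]
A relative strict normal crossings divisor $D=D_1+\cdots+D_r$ on $X$ is classified by a smooth map $c\colon X\to B\times\Theta^r$. We apply $\Psi$ to the factors $\Theta$ in order and define
\[
M_B(X,\log D)=\Psi^r(c_\sharp\one)=\Psi^{r-1}M_{B\times\Theta^{r-1}}(X,\log D_1).
\]
Its cohomology is $A(X,\log D)$. Put $X_j=X\sm(D_1\cup\dots\cup D_j)$. The second expression gives a map $M_B(X_1,\log(D_2+\cdots+D_r))\to M_B(X,\log D)$, and by iteration a map
\begin{equation}\label{E:open}
M_B(X\sm D)\to M_B(X,\log D).
\end{equation}
Write $D_I=\bigcap_{i\in I}D_i$ and $N_I=\bigoplus_{i\in I}\OO(D_i)$, with $D_\varnothing=X$.

\begin{lemma}\label{L:snc}
\textup{(a)} The object $M_B(X,\log D)$ is a finite iterated extension of shifts of the $M_B(D_I;T^{N_I})$.

\textup{(b)} The cofibre of \eqref{E:open} is a finite iterated extension of shifts of the defects
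\[
\delta_B(X_j\cap D_I,\ X_j\cap D_I\cap D_{j+1};\ T^{N_I}),\qquad 0\leq j<r,\quad I\subset\{j+2,\dots,r\}.
\]
\end{lemma}

\begin{proof}
By the definition of $\Psi$ and base change, $\Psi^sG$ is an iterated extension of shifts of the $M_B(B\times\Theta_I;T^{N_I}\otimes G)$, where $\Theta_I$ runs through the intersections of the coordinate divisors of $\Theta^s$. This gives (a).

The map \eqref{E:open} is a composite of $r$ maps. Their cofibres are the objects $\Psi^s\delta_{B\times\Theta^s}(X_j,X_j\cap D_{j+1})$ with $s=r-j-1$. By (M4), defects commute with base change, with tensoring by objects from the base, and with smooth pushforward of the base. This gives (b).
\end{proof}

In particular \eqref{E:open} becomes an equivalence after $\Aff^1$-localization.

\section{Basic geometry of the compactification}\label{S:geometry}

We construct $\HGrb(r,V)$ and identify the centres of its blowups. Over a field the construction is classical for the space of all skew forms \cite{Thaddeus}. We give the argument because we need it over $\ZZ$.

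Let $V$ be a symplectic bundle of rank $2n$ on $B$. Let $U$ be the tautological bundle on $Y_0=\Gr(2r,V)$, and let $\omega$ be the alternating form on $U$ induced from $V$. The principal Pfaffians of $\omega$ of size $2j$ generate an ideal $\cI_j=\cI_j(\omega)$, and $\HGr(r,V)$ is the locus where $\cI_r=\OO$. Let $Y_j$ be the blowup of $Y_{j-1}$ along $\cI_j\OO_{Y_{j-1}}$, and put $\HGrb(r,V)=Y_r$. For $r=1$ this is just $\Gr(2,V)$. We write $\hyp$ for the standard symplectic plane.

\begin{theorem}\label{T:geometry}
Each $Y_j$ is smooth and projective over $B$. It carries a relative strict normal crossings divisor $D_1+\cdots+D_j$, some components possibly empty, with
\begin{equation}\label{E:ideals}
\cI_i\OO_{Y_j}=\OO(-iD_1-(i-1)D_2-\cdots-D_i)\qquad(i\leq j).
\end{equation}
These data commute with base change. For $j<r$ the following hold.

\textup{(a)} $Y_{j+1}$ is the blowup of $Y_j$ along a closed $Z_j$ which is smooth over $B$ and transversal to all the $D_I$. The exceptional divisor is $D_{j+1}$, and the other $D_i$ are pulled back.

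\textup{(b)} Let $K$ be the tautological bundle on the Grassmannian $\GrSp(2r-2j,V)$ of isotropic subbundles. Then $Z_j$ with the divisors $Z_j\cap D_i$ is isomorphic to $\HGrb(j,K^\perp/K)$ with its boundary divisors.
\end{theorem}

\begin{proof}
The Gram matrix of $\omega$ maps the frame bundle of $U$ to the affine space $\Alt_{2r}$ of alternating matrices over $B$. This map is smooth. Indeed, at a frame $\phi\colon\OO^{2r}\to V$ its derivative sends $\psi$ to $C-C^t$, where $C(x,y)=\langle\psi x,\phi y\rangle$, and every bilinear form $C$ occurs. Blowups commute with flat base change, so everything except (b) may be checked on $\Alt_{2r}$.

The first blowup is covered by charts on which, after renumbering, $\omega=t_1\omega'$ with $\omega'_{12}=1$. Splitting off the first two basis vectors gives $\omega=t_1(\hyp\perp\omega_1)$. Each entry of $\omega_1$ differs from the corresponding entry of $\omega'$ by a polynomial in the first two rows of $\omega'$. So the chart is $\Aff^1\times\Aff^{4r-4}\times\Alt_{2r-2}$, with coordinates $t_1$, those two rows, and $\omega_1$. Since $\cI_{i+1}(\omega)=t_1^{i+1}\cI_i(\omega_1)$, the remaining blowups take place in the last factor. By induction, locally on $Y_j$ we have
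\begin{equation}\label{E:normal}
\omega=t_1\hyp\perp t_1t_2\hyp\perp\dots\perp t_1\cdots t_j(\hyp\perp\omega_j),
\end{equation}
where the $t_i$ and the entries of $\omega_j$ above the diagonal are part of a system of coordinates. Here $D_i$ is $\{t_i=0\}$ and $Z_j$ is $\{\omega_j=0\}$. They are globally defined because of \eqref{E:ideals} and the formula $\cI_{j+1}=t_1^{j+1}\cdots t_j^2\,\cI_1(\omega_j)$.

(b) The $t_i$ are not zero divisors on $Z_j$. So by \eqref{E:normal} the kernel $K$ of $U\to U^\vee$ on $Z_j$ is a subbundle of rank $2r-2j$, and $K\subset U\subset K^\perp$. For any such flag, $U$ and $U/K$ have the same Pfaffian ideals. The universal property of blowups therefore gives maps
\[
Z_j\to\HGrb(j,K^\perp/K)\quad\text{and}\quad\HGrb(j,K^\perp/K)\to Y_j.
\]
Away from the boundary divisors both sources are the locus in $Y_0$ where $\cI_j=\OO$ and $\cI_{j+1}=0$, and there the maps are the identity. The complement of a Cartier divisor is schematically dense. So the second map lands in $Z_j$ and is inverse to the first. The divisors correspond by \eqref{E:ideals}.
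\end{proof}

\section{Homotopies with cellular coefficients}\label{S:homotopies}

In this section we prove the cofibre sequence on which the paper rests. Let $\cC(X)\subset\MS_X$ be the localizing subcategory generated by the objects $T^\xi\otimes G$ with $\xi\in K_0(X)$ and $G\in\MS_S$. We call its objects \emph{cellular}. They are stable under pullback and tensor product.

\begin{theorem}\label{T:sequence}
Let $V$ be the universal bundle on $\cB_n$, with $n\geq1$, and map $\cB_{n-1}$ to $\cB_n$ by adding $\hyp$. There is a cofibre sequence
\[
M(\cB_{n-1};F)\to M(\cB_n;F)\xrightarrow{e}M(\cB_n;T^V\otimes F),
\]
natural in $F\in\cC(\cB_n)$.
\end{theorem}

Our homotopies will be parametrized by $\PP^1$, and vector bundles are not constant along them. The first lemma deals with this.

\begin{lemma}\label{L:modify}
Let $(X,D)$ be a pair over $B$, and let $H\subset X$ be a divisor which is smooth over $B$ and disjoint from $D$. Put
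\[
\Phi(F)=\cofib\bigl(M_B(H;F)\to M_B(X,\log D;F)\bigr).
\]
Let $K_H\subset K_0(X)$ be generated by the classes $[W]-[W']$, where $W'\subset W$ are locally free and $W/W'$ is a vector bundle on $H$. Then $\Phi(T^\xi\otimes F)\simeq\Phi(F)$ for all $\xi\in K_H$ and all $F\in\MS_X$.
\end{lemma}

\begin{proof}
Since $F$ is arbitrary, it suffices to compare $T^W\otimes F$ with $T^{W'}\otimes F$. Put $Q=W/W'$ and $R=\ker(W_H\to Q)$. The kernel of $W'_H\to W_H$ is $Q(-H)$. The elementary transformation of projective bundles identifies the blowup of $\PP(W)$ along $\PP(R)$ with the blowup of $\PP(W')$ along $\PP(Q(-H))$. Call it $P$. It parametrizes the pairs of lines $(\ell,\ell')$ such that $W'\to W$ maps $\ell'$ into $\ell$ and $W(-H)\to W'$ maps $\ell(-H)$ into $\ell'$.

Let $C$ and $C'$ be the two exceptional divisors. Then $C'$ is the blowup of $\PP(W_H)$ along $\PP(R)$, with exceptional divisor $C\cap C'$, and symmetrically for $C$. Consider the square
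\[
\begin{array}{ccc}
M_B(C\cap C';F)&\longrightarrow&M_B(C';F)\\
\downarrow&&\downarrow\\
M_B(C;F)&\longrightarrow&M_B(P,\log D;F).
\end{array}
\]
The blowups are isomorphisms near $D$, so (M2) applies to both rows. It identifies the total cofibre with
\[
M_B(\PP(W),\log D;F)/M_B(\PP(W_H);F)=\Phi(M_X(\PP(W))\otimes F).
\]
Applied to the columns, it identifies the total cofibre with $\Phi(M_X(\PP(W'))\otimes F)$. These identifications are natural for the inclusion of $(W',W)$ in $(W'\oplus\OO,W\oplus\OO)$. Taking cofibres for that inclusion proves the lemma.
\end{proof}

\begin{lemma}\label{L:line}
Let $X\to B$ be a $\PP^1$-bundle with disjoint sections $H$ and $D$. Then $M_B(H;F)\to M_B(X,\log D;F)$ is an equivalence for every cellular $F$.
\end{lemma}

\begin{proof}
We may assume that $F=T^\xi$, that $B$ is an affine scheme, and that $(X,H,D)=(\PP^1_B,0,\infty)$. The projective bundle formula for $K_0$ gives $\xi=\alpha+\alpha'([\OO]-[\OO(-H)])$ with $\alpha,\alpha'\in K_0(B)$. By Lemma \ref{L:modify} we have $\Phi(T^\xi)\simeq T^\alpha\otimes\Phi(\one)$, which vanishes by (M4).
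\end{proof}

Call $Z\to X$ a \emph{cellular equivalence} if $M(Z;F)\to M(X;F)$ is an equivalence for all $F\in\cC(X)$.

\begin{lemma}\label{L:retract}
Let $i\colon Z\to X$ have a retraction $\rho$. Suppose that $\gamma\colon X\times\PP^1\to X$ restricts to $i\rho$ at $0$ and to the identity at $1$. Then $i$ is a cellular equivalence.
\end{lemma}

\begin{proof}
For $t=0,1$ the map $M(X;\gamma_t^*F)\to M(X;F)$ is the composite of an equivalence from Lemma \ref{L:line} with one and the same map $M(X\times\PP^1,\log\infty;\gamma^*F)\to M(X;F)$. It is an equivalence for $t=1$, hence also for $t=0$. So in
\[
M(Z;i^*F)\xrightarrow{i}M(X;\rho^*i^*F)\xrightarrow{\rho}M(Z;i^*F)\xrightarrow{i}M(X;F)
\]
both twofold composites are equivalences. Therefore all three maps are.
\end{proof}

A \emph{grading} of a stack $Z$ is a map $Z\times B\Gm\to Z$, written $(z,L)\mapsto z\otimes L$, with an identification $z\otimes\OO=z$. A vector bundle $P$ has \emph{weight} $w$ if there are natural isomorphisms $P_{z\otimes L}\cong P_z\otimes L^w$ which are the identity for $L=\OO$. Call $P$ \emph{positive} or \emph{negative} if it is a direct sum of bundles whose weights all have that sign.

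\begin{lemma}\label{L:weights}
Let $Z$ be a graded stack.

\textup{(a)} The zero section of a positive or negative bundle is a cellular equivalence.

\textup{(b)} If $N$ is a negative line bundle and $P$ is a positive bundle, then $\delta(N\times_ZP,\,0\times_ZP;\,F)=0$ for $F\in\cC(Z)$.
\end{lemma}

\begin{proof}
(a) Let $t$ be the section of $\OO(1)$ on $\PP^1$ which vanishes at $0$. In the positive case apply Lemma \ref{L:retract} to the homotopy $(z,\sum p_w)\mapsto(z\otimes\OO(1),\sum t^wp_w)$. In the negative case use $\OO(-1)$ and $t^{-w}$.

(b) We take products over $Z$. The complement of the zero section in $\overline N=\PP(N\oplus\OO)$ is the total space of $N^{-1}$. By excision the defect is the cofibre of the second map in
\[
M(\infty\times P;F)\to M(N^{-1}\times P;F)\to M(\overline N\times P,\log(0\times P);F).
\]
The first map is an equivalence by (a), because $P$ and $N^{-1}\oplus P$ are both positive. The composite is an equivalence by Lemma \ref{L:line}.
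\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sequence}]
By Lemma \ref{L:sphere}(b) the fibre of $e$ is $M(\PP(V);\Sph(\ell)\otimes F)$. The stack $\PP(V)$ classifies symplectic bundles with a line subbundle $\ell$. Put $Z=B\Gm\times\cB_{n-1}$, and define
\[
i(\ell,V')=((\ell\oplus\ell^\vee)\perp V',\ \ell),\qquad\rho(V,\ell)=(\ell,\ \ell^\perp/\ell).
\]
Use $t$ to embed $\OO(-1)\subset\OO\subset\OO(1)$ on $\PP^1$, and form the Rees bundle
\[
\widetilde V=\ell(1)+\ell^\perp+V(-1)\subset V(1).
\]
Locally on the base it is $\ell(1)\oplus V'\oplus\ell^\vee(-1)$, so it is symplectic. Its fibre at $1$ is $V$. Its fibre at $0$ is $\ell\oplus\ell^\perp/\ell\oplus V/\ell^\perp$. Thus $(\widetilde V,\ell(1))$ is a homotopy as in Lemma \ref{L:retract}, and the fibre of $e$ is $M(Z;\Sph(\ell)\otimes F)$.

Grade $Z$ by tensoring $\ell$ with $L$. The bundle $\PP(\ell\oplus\OO)$ is covered by the total spaces of $\ell$ and $\ell^{-1}$, whose intersection is $\cB_{n-1}$. By (M1) there is a cofibre sequence
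\[
M(\cB_{n-1};F)\to M(\ell;F)\to M(\PP(\ell\oplus\OO);F)/M(\ell^{-1};F).
\]
By Lemma \ref{L:weights}(a) we may replace $\ell$ and $\ell^{-1}$ by their zero sections. The second map then becomes the Euler map $M(Z;F)\to M(Z;T^\ell\otimes F)$. Hence $M(Z;\Sph(\ell)\otimes F)\simeq M(\cB_{n-1};F)$. All these equivalences are natural in $F$ and compatible with the maps to $M(\cB_n;F)$.
\end{proof}

\section{The universal Grassmannian bundle}\label{S:universal}

In this section $V$ is the universal bundle on $\cB_n$, so that $\HGr(r,V)=\cB_r\times\cB_{n-r}$. We study
\[
\cH=M_{\cB_n}(\HGrb(r,V),\log D)\in\MS_{\cB_n}.
\]
No orientation is involved yet.

\begin{theorem}\label{T:universal}
\textup{(a)} The map \eqref{E:open} induces an equivalence $M(\cB_r\times\cB_{n-r})\simeq M(\cB_n;\cH)$.

\textup{(b)} The object $\cH$ is cellular.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:universal}\textup{(a)}]
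Put $X=\HGrb(r,V)$. We show that the defects over $S$ listed in Lemma \ref{L:snc}(b) vanish. Fix $j$ and $I$, and put $d=2r-2j$. Let $Y\subset\Gr(2r,V)$ be the open locus where $\omega$ has rank at least $2j$. By \eqref{E:ideals}, $X_j$ is the inverse image of $Y$, and $X_j\cap D_{j+1}$ lies over the closed locus $R\subset Y$ where the rank is $2j$. We may assume that $R$ is not empty.

We first construct a cover. Let $Y'$ be the open part of the Grassmannian bundle $\Gr(d,V)$ over $Y$ consisting of the $K'\subset V$ with the following two properties.
\begin{enumerate}
\item The pairing $U\to K'^\vee$ is surjective, and its kernel $U_0$ is nondegenerate. We then have $U=U_0\perp K$ and $K'\cong K^\vee$.
\item The induced form on $K\oplus K'$ is nondegenerate.
\end{enumerate}
At a point of $R$ these conditions say exactly that $K'$ is in perfect duality with the radical of $U$, and then $K$ is that radical. Such a $K'$ exists over the residue field of any point of a scheme mapping to $R$, and it extends to a Zariski neighbourhood. So $Y'\sqcup(Y\sm R)\to Y$ is a cover as in (M1). The terms of its \v Cech nerve which involve $Y\sm R$ do not meet $D_{j+1}$. It therefore suffices to prove that the defect vanishes after pullback to each fibre power $Y'_m=Y'\times_Y\dots\times_YY'$ with $m+1$ factors.

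Over $Y'$ there is a decomposition $V=U_0\perp(K\oplus K^\vee)\perp V_0$. The form on the middle summand consists of the duality pairing and two alternating forms $\omega_K\in\Lambda^2K^\vee$ and $\omega_{K'}\in\Lambda^2K$. Let
\[
Z=\cB_j\times\mathrm{BGL}_d\times\cB_{n-j-d}
\]
be the stack of triples $(U_0,K,V_0)$. Then $Y'$ is the open part of the vector bundle $\Lambda^2K^\vee\oplus\Lambda^2K$ on $Z$ defined by condition (2). It contains the locus $\omega_K=0$, which is the inverse image of $R$. As a vector bundle, $V$ comes from $Z$. So $Y'_m$ is open in
\[
\Lambda^2K^\vee\times_Z\Lambda^2K\times_Z\Gr(d,V)^m.
\]
The subbundles which are graphs over $K^\vee$ form a second open part $\Lambda^2K^\vee\times_ZP$, where
\[
P=\Lambda^2K\oplus\Hom(K^\vee,U_0\oplus K\oplus V_0)^{\oplus m}.
\]
These two open parts have the same intersection with $\{\omega_K=0\}$. Indeed, there $K^\perp=U_0\oplus K\oplus V_0$, and a subbundle is in perfect duality with $K$ exactly when it is a complement to $K^\perp$.

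We have $\cI_{j+i}(\omega)=\cI_i(\omega_K)$, so all the blowups are pulled back from $\Lambda^2K^\vee$. By excision we may replace $Y'_m$ by $\Lambda^2K^\vee\times_ZP$. The first blowup of $\Lambda^2K^\vee$ is the line bundle $\OO(-1)$ on $\PP(\Lambda^2K^\vee)$. The later ones come from Pfaffian blowups $C\to\PP(\Lambda^2K^\vee)$. The result is the pullback $N$ of $\OO(-1)$ to $C$. Its zero section is $D_{j+1}$, while the $D_i$ with $i\geq j+2$ come from divisors on $C$. If $C_I$ is the corresponding intersection, our defect has become
\[
\delta(N\times_{C_I}P,\ 0\times_{C_I}P;\ T^{N_I}),
\]
with $N_I$ a vector bundle on $C_I$.

Replacing $K$ by $K\otimes L$ changes neither $\PP(\Lambda^2K^\vee)$ nor its Pfaffian ideals. So it defines a grading of $C_I$. The line bundle $N$ has weight $-2$, and $P$ has weights $1$ and $2$. The defect vanishes by Lemma \ref{L:weights}(b).
\end{proof}

For part (b) we may take $S=\Spec\ZZ$, because $\cH$ commutes with base change. For the rest of the section all stacks are smooth and projective over $\cB_n$. By Thomason \cite[\S\S2, 3, 5]{Thomason}, every coherent sheaf on such a stack is a quotient of a vector bundle, $K_0$ is also the Grothendieck group of coherent sheaves, and the localization sequence and the projective bundle formula hold. Call a smooth map $f\colon X\to B$ \emph{cellular} if $f_\sharp\cC(X)\subset\cC(B)$. It suffices to test this on the $T^\xi$. Composites of cellular maps are cellular.

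\begin{lemma}\label{L:cellular}
\textup{(a)} Projective bundles are cellular.

\textup{(b)} Grassmannian bundles and isotropic Grassmannian bundles are cellular.

\textup{(c)} Let $Z\subset X$ be closed, with $Z$ and $X$ smooth and cellular over $B$. Then the blowup $\widetilde X$ and its exceptional divisor $H$ are cellular over $B$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{L:sphere}(a) it suffices to show that $M_B(\PP(E);T^\xi\otimes\Sph(\ell))$ is cellular for all $\xi$. Apply Lemma \ref{L:modify} to $\PP(\ell\oplus\OO)$ over the base $\PP(E)$, with $D$ empty and with $H$ the union of the sections $H_0$ and $H_\infty$. For $F$ pulled back from $\PP(E)$ we have $\Phi(F)=F\otimes\Sph(\ell)[1]$. The pullback of $\ell$ is $\OO(H_0-H_\infty)$, so every multiple of $[\ell]-1$ lies in $K_H$. Hence $T^\xi\otimes\Sph(\ell)$ depends up to isomorphism only on the class of $\xi$ modulo the ideal $([\ell]-1)$. By the projective bundle formula we may assume that $\xi$ comes from $B$. Lemma \ref{L:sphere}(b) then gives $T^\xi\otimes\Sph(E)$, which is cellular.

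(b) Suppose that $E$ has positive rank on $X$ and that $\PP(E)\to X\to B$ is cellular. Then $X\to B$ is cellular, by the two parts of Lemma \ref{L:sphere}. Now the bundle of complete flags in the tautological subbundle is a tower of projective bundles over the Grassmannian. It is also such a tower over $B$, in both the ordinary and the isotropic case.

(c) The divisor $H$ is a projective bundle over $Z$, so (a) applies to it. Let $\xi\in K_0(\widetilde X)$. By localization, $\xi$ is the sum of the pullback of some $\alpha\in K_0(X)$ and a class pushed forward from $H$. The latter lies in $K_H$, because a vector bundle on $H$ is a quotient of a vector bundle on $\widetilde X$, and the kernel is locally free. Lemma \ref{L:modify} and (M2) give
\[
M_B(\widetilde X;T^\xi)/M_B(H;T^\xi)\simeq M_B(X;T^\alpha)/M_B(Z;T^\alpha).
\]
Three of these four objects are cellular, so the fourth is too.
\end{proof}

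\begin{proof}[Proof of Theorem \ref{T:universal}\textup{(b)}]
We claim that for every symplectic bundle on a stack $B$, all the intersections $D_I\subset Y_j$ of Theorem \ref{T:geometry} are cellular over $B$. We use induction on $r$, and then on $j$. For $j=0$ this is Lemma \ref{L:cellular}(b). For $j<r$, Theorem \ref{T:geometry}(b) and the induction on $r$ show that $Z_j\cap D_I$ is cellular over an isotropic Grassmannian bundle, and hence over $B$. The intersections in $Y_{j+1}$ are the blowups of the $D_I$ along the $Z_j\cap D_I$ and their exceptional divisors. So Lemma \ref{L:cellular}(c) completes the induction. Now apply Lemma \ref{L:snc}(a).
\end{proof}

\section{Symplectic Thom structures and Borel classes}\label{S:thom}

We return to a general base $S$ and calculate the cohomology of $\cB_n$. Only rank $2$ Thom classes are assumed.

\begin{definition}
A \emph{symplectic Thom structure} on a ring $A$ is a class $\thom\colon T^V\to T^2\otimes A$ for the universal bundle $V$ on $\cB_1$, whose restriction to the base point $S\to\cB_1$ is $1$. The universal rank $2$ \emph{Borel class} is $y=-\thom\circ e\in A^{4,2}(\cB_1)$.
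\end{definition}

The sign is that of \cite{PW}. For an $\Aff^1$-invariant ring this is one of the equivalent descriptions of a symplectic orientation in \cite{PW2}. If the restriction to the base point is merely a unit, as \cite{PW} permits, one divides by that unit.

Put $N_{n,k}=A\otimes M(\cB_n;T^{kV})$. Orthogonal sum gives products $N_{m,k}\otimes N_{n,k}\to N_{m+n,k}$. By (M3) they are associative, commutative, and compatible with the Euler maps $N_{n,k}\to N_{n,k+1}$.

\begin{theorem}\label{T:basis}
There are classes $\beta_i\colon T^{2i}\to N_{1,0}$ dual to the classes $(-y)^i$. For all $n,k\geq0$ the products $\beta_{i_1}\cdots\beta_{i_n}$ of their images in $N_{1,k}$, with $k\leq i_1\leq\dots\leq i_n$, are a basis of the $A$-module $N_{n,k}$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, Theorem \ref{T:sequence} gives cofibre sequences
\begin{equation}\label{E:Nnk}
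T^{2k}\otimes N_{n-1,k}\xrightarrow{\iota}N_{n,k}\xrightarrow{e}N_{n,k+1}.
\end{equation}
Let $C$ be compact. By Lemma \ref{L:sphere}(a), each element of $[C,N_{n,k}]$ is killed by a power of $e$.

Suppose $n=1$. For $i\geq k$ let $\tau_i\colon N_{1,k}\to T^{2i}\otimes A$ be $e^{i-k}$ followed by the module map defined by $\thom^i$. For $k=0$ this is the class $(-y)^i$. We have $\tau_k\iota=1$, so \eqref{E:Nnk} splits. It follows that
\[
(\tau_i)\colon[C,N_{1,k}]\to\bigoplus_{i\geq k}[C,T^{2i}\otimes A]
\]
is bijective. Define $\beta_i$ by $\tau_j\beta_i=\delta_{ij}$. In $N_{1,k}$ the $\beta_i$ with $i<k$ vanish, those with $i\geq k$ are a basis, and $\beta_k$ is the class given by $\iota$.

For general $n$, the map $\iota$ is therefore multiplication by $\beta_k$. Let $L_{n,k}$ be the free module on the monomials of the statement. The split exact sequence
\[
T^{2k}\otimes L_{n-1,k}\to L_{n,k}\to L_{n,k+1}
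\]
maps to \eqref{E:Nnk}, and by induction on $n$ the map is an isomorphism on the first terms. An element of $[C,N_{n,k}]$ comes from $L_{n,k}$ as soon as its image under $e$ comes from $L_{n,k+1}$. Induction on the power of $e$ which kills the element shows that $[C,L_{n,k}]\to[C,N_{n,k}]$ is surjective for all $k$ and $C$. So $e$ is surjective on $[C,-]$ for all compact $C$, and therefore $\iota$ is injective. Every element of $[C,L_{n,k}]$ also dies after finitely many steps, and the same induction now proves injectivity.
\end{proof}

\begin{corollary}\label{C:BSp}
Let $A'$ be an $A$-module, and let $n=n_1+\cdots+n_s$. Pullback to $\cB_1^n$ identifies $A'(\cB_{n_1}\times\dots\times\cB_{n_s})$ with the group of homogeneous power series in $y_1,\dots,y_n$ over $A'(S)$ which are invariant under $\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_s}$.
\end{corollary}

\begin{proof}
Cohomology classes are module maps out of the free modules of Theorem \ref{T:basis} and their tensor products. So a class on $\cB_1^n$ is a family of values $c_{i_1\dots i_n}$ on the $\beta_{i_1}\otimes\dots\otimes\beta_{i_n}$. We write it as $\sum c_{i_1\dots i_n}\prod(-y_a)^{i_a}$. By commutativity of the products, the classes on $\prod\cB_{n_i}$ correspond bijectively to the invariant families. The $\beta_i$ have compact source, so each coefficient of a cup product depends on only finitely many coefficients of the factors. Hence the cup product is the product of power series.
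\end{proof}

Define $b_i\in A^{4i,2i}(\cB_n)$ to be the $i$-th elementary symmetric polynomial in the $y_a$, and define $b_i(V)$ for any symplectic bundle by pullback. Theorem \ref{T:appl}(a) follows. So does the Cartan sum formula
\begin{equation}\label{E:Cartan}
b_i(V\perp V')=\sum_{j=0}^ib_j(V)\,b_{i-j}(V'),
\end{equation}
since on $\cB_m\times\cB_n$ it is an identity of symmetric polynomials. The Euler map of a trivial bundle is null, so $b_i(V)=0$ for trivial $V$ and $i>0$.

\begin{corollary}\label{C:thom}
There is a unique class $\thom_n\colon T^V\to T^{2n}\otimes A$ on $\cB_n$ which pulls back to $\thom^{\otimes n}$ on $\cB_1^n$. These classes are multiplicative for orthogonal sums. For every $A$-module $F$ in $\MS_{\cB_n}$ they induce an isomorphism $T^V\otimes F\cong T^{2n}\otimes F$, natural for maps of modules.
\end{corollary}

\begin{proof}
The first two assertions follow from the case $k=1$ of Theorem \ref{T:basis}, as in the previous proof. The class $\thom_n$ restricts to $1$ at the base point, and pullback along $S\to\cB_n$ is conservative. This gives the third.
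\end{proof}

\section{The quaternionic projective bundle theorem}\label{S:main}

By Theorem \ref{T:universal}(a), restriction is an isomorphism of $A(\cB_n)$-modules
\[
A(\cH)\cong A(\cB_r\times\cB_{n-r}).
\]
So every $f\in\Lambda_r\otimes\Lambda_{n-r}$ defines a class $[f]\in A(\cH)$. It is the unique extension of the corresponding polynomial in the Borel classes of $U$ and $U^\perp$. For $g\in\Lambda_n$ we have
\begin{equation}\label{E:linear}
[gf]=g(V)\,[f].
\end{equation}
A symplectic bundle $V$ on an $S$-scheme $X$ is a map $X\to\cB_n$. It pulls $\cH$ back to $M_X(\HGrb(r,V),\log D)$, and we pull the classes $[f]$ back with it. These are the classes in Theorems \ref{T:HP} and \ref{T:HGr}. In particular $s_\lambda(U)=[s_\lambda(y_1,\dots,y_r)]$, and for $r=1$ we have $\zeta^i=[y_1^i]$.

\begin{theorem}\label{T:module}
For every symplectic bundle $V$ of rank $2n$ on an $S$-scheme $X$, the classes $s_\lambda(U)$ induce an equivalence of $A$-modules in $\MS_X$
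\[
A\otimes M_X(\HGrb(r,V),\log D)\xrightarrow{\ \simeq\ }\bigoplus_{\lambda\in\Pi_{r,n-r}}T^{2|\lambda|}\otimes A.
\]
\end{theorem}

\begin{proof}
It suffices to treat the universal map $\phi\colon A\otimes\cH\to\bigoplus T^{2|\lambda|}\otimes A$ in $\MS_{\cB_n}$. We show by descending induction on $m\leq n$ that $M(\cB_m;\phi)$ is an equivalence.

Let $m=n$. By Yoneda's lemma it suffices to map into an arbitrary $A$-module $A'$. By Theorem \ref{T:universal}(a) we obtain
\[
\bigoplus_\lambda A'(\cB_n)\to A'(\cB_r\times\cB_{n-r}),\qquad(x_\lambda)\mapsto\sum x_\lambda\, s_\lambda(y_1,\dots,y_r).
\]
These Schur polynomials are a homogeneous basis of $\Lambda_r\otimes\Lambda_{n-r}$ over $\Lambda_n$ \cite[\S14.6]{Fulton}. So the map is bijective by Corollary \ref{C:BSp}, one polynomial degree at a time.

Suppose that $M(\cB_m;\phi)$ is an equivalence, with $m\geq1$. Let $V_m$ be the universal bundle on $\cB_m$. By Corollary \ref{C:thom}, $M(\cB_m;T^{V_m}\otimes\phi)$ is also an equivalence. The source and target of $\phi$ are cellular by Theorem \ref{T:universal}(b). So Theorem \ref{T:sequence} shows that $M(\cB_{m-1};\phi)$ is an equivalence.

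For $m=0$ we have proved that $\phi$ becomes an equivalence after pullback along $S\to\cB_n$. That pullback is conservative.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:HP} and \ref{T:HGr}]
Take module maps from the equivalence of Theorem \ref{T:module} to shifts and twists of $A$. This shows that the $s_\lambda(U)$ are a basis over $A(X)$. The map of Theorem \ref{T:HGr} is well defined by \eqref{E:linear}, and it sends a basis to a basis.

For $r=1$ the basis is $1,\zeta,\dots,\zeta^{n-1}$. Expanding $\prod_{a=1}^n(y_1-y_a)=0$ and using \eqref{E:linear} gives the relation of Theorem \ref{T:HP}, with the classes $b_i(V)$ of \S\ref{S:thom} as coefficients. Their properties were proved there.
\end{proof}

One may also tensor the equivalence with any $G\in\MS_X$ and map to any $A$-module. Taking $G=\one/M_X(X\sm Z)$ gives the theorems with supports in a closed subset $Z$.

We now check that the logarithmic poles cannot be omitted.

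\begin{proposition}\label{P:necessary}
Fix $0<r<n$. Suppose that for every smooth $S$-scheme $X$ the $A(X)$-algebra $A(X\times\HGr(r,\hyp^n))$ is generated by the Borel classes of $U$. Then $A$ is $\Aff^1$-invariant.
\end{proposition}

\begin{proof}
Let $e_i,f_i$ be a symplectic basis. Define $u\colon\Aff^1\to\HGr(r,\hyp^n)$ by letting $u(t)$ be the span of
\[
e_1+te_n,\ f_1,\ e_2,\ f_2,\ \dots,\ e_r,\ f_r.
\]
The orthogonal projection of $e_1$ to $u(t)$ is $e_1+te_n$. So pairing this projection with $f_n$ gives a retraction of $u$, and pullback along $1_X\times u$ is surjective. But $u^*U$ is trivial, so this pullback kills the Borel classes. Hence the split injection $A(X)\to A(X\times\Aff^1)$ is surjective.
\end{proof}

\section{Symplectic cobordism and hermitian $K$-theory}\label{S:cobordism}

In this section we prove parts (b) and (c) of Theorem \ref{T:appl}. Symplectic cobordism is the Thom spectrum
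\[
\MSp=\colim_n\MSp_n,\qquad\MSp_n=T^{-2n}\otimes M(\cB_n;T^V),
\]
with the product induced by orthogonal sum (see \cite[\S16]{BH}, \cite[\S7]{AHI} and \cite{HL}). It commutes with base change. The map $\MSp_1\to\MSp$ is a symplectic Thom structure.

\begin{proof}[Proof of Theorem \ref{T:appl}\textup{(b)}]
A ring map $\MSp\to A$ gives a symplectic Thom structure on $A$. Conversely, suppose that one is given. The map $A\otimes\MSp_n\to A\otimes\MSp_{n+1}$ is multiplication by $\beta_1$, so it embeds the basis of Theorem \ref{T:basis} in the next basis. The inverse systems $A(\MSp_n)$ and $A(\MSp_n\otimes\MSp_n)$ are therefore surjective, and their limits are $A(\MSp)$ and $A(\MSp\otimes\MSp)$. By Corollary \ref{C:thom} the classes $\thom_n$ define a ring map $\MSp\to A$. Any ring map which induces $\thom$ restricts to $\thom_n$ on $\MSp_n$, by the uniqueness in that corollary.
\end{proof}

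From now on $S=\Spec\ZZ$. We use the following results of Hoyois and Land \cite[Theorem 1.4 and \S1]{HL}. There is an $E_\infty$-ring $\KO\in\MS_\ZZ$ with a ring map $\MSp\to\KO$ and a Bott element $T^4\to\KO$. On affine schemes, the presheaf $\KSp=\Omega^\infty(T^2\otimes\KO)$ is the group completion of the groupoid of symplectic bundles. The ring
\[
\GW=\colim_mT^{-4m}\otimes\KO
\]
obtained by inverting the Bott element represents the (Karoubi-localizing) homotopy symmetric Grothendieck--Witt theory of all qcqs schemes.

For $Y\in\MS_\ZZ$ we study the map
\[
\phi_Y\colon h(Y)=\MSp^{4*,2*}(Y)\otimes_{\MSp^{4*,2*}(\ZZ)}\GW^{4*,2*}(\ZZ)\to\GW^{4*,2*}(Y).
\]
Call $Q$ \emph{even} if $\MSp\otimes Q$ is a direct sum of modules $T^{2i}\otimes\MSp$ with $i\in\ZZ$. By Theorem \ref{T:basis} and the last proof, the $M(\cB_n)$ and $\MSp$ are even.

\begin{lemma}\label{L:even}
A map from a compact $Y$ to an even $Q$ factors through a compact $Q'$ with two properties. Every class in $\GW^{4*,2*}(Y)$ which comes from $Q'$ lies in the image of $\phi_Y$. And the kernel of $\phi_{Q'}$ maps to zero in $h(Y)$.
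\end{lemma}

\begin{proof}
The map $Y\to\MSp\otimes Q$ factors through a finite subsum $L$ of the $T^{2i}\otimes\MSp$. Write $Q$ as a filtered colimit of compact objects $Q'$ under $Y$. For $Q'$ far enough along, the finitely many generators of $L$ lift to $\MSp\otimes Q'$, and the two resulting maps $Y\to\MSp\otimes Q'$ agree. Then $\MSp\otimes Y\to\MSp\otimes Q'$ factors through $L$ as a map of modules. The source and target of $\phi_Y$ are functors of the module $\MSp\otimes Y$, and for the module $L$ the corresponding map is bijective. Both properties follow.
\end{proof}

\begin{lemma}\label{L:compact}
If $Y$ is compact, then for all large $k$ the object $T^k\otimes Y$ is a retract of the suspension spectrum of a pointed presheaf of spaces.
\end{lemma}

\begin{proof}
Write $\MS_\ZZ=\mathcal V[T^{-1}]$, where $\mathcal V$ is the stable category of sheaves with excision. Let $\mathcal F$ be the groupoid of finite sets, and let $\Spt^{\mathcal F}$ be the category of functors from $\mathcal F$ to spectra, with Day convolution. The object $T$ makes $\mathcal V$ an algebra over $\Spt^{\mathcal F}$. The functor
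\begin{equation}\label{E:telescope}
\colim(\mathcal V\xrightarrow{T}\mathcal V\xrightarrow{T}\cdots)\to\mathcal V[T^{-1}],
\end{equation}
with the colimit taken in presentable categories, is the base change to $\mathcal V$ of left Kan extension along $q\colon\ZZ\times B\mathfrak S_\infty\to\mathcal F^{\mathrm{gp}}$. By the group completion theorem $q$ has acyclic fibres. So $q_!q^*$ is the identity on functors to spectra, and $q_!$ is a localization. Localizations are stable under base change, so \eqref{E:telescope} is essentially surjective.

Thus $Y$ is a sequential colimit of objects $T^{-k}\otimes E_k$ with $E_k$ coming from $\mathcal V$. Each $E_k$ is a sequential colimit of objects $\Sigma^\infty Y'[-j]$ with $Y'$ a pointed presheaf. By compactness $Y$ is a retract of some $T^{-k}\otimes\Sigma^\infty Y'[-j]$. Finally, $\one[-1]$ is a retract of $T^{-1}\otimes\Sigma^\infty\Gm$ by \cite[Proposition 4.12]{AHI}, and $k$ can be increased by smashing with $\PP^1$.
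\end{proof}

\begin{proof}[Proof of Theorem \ref{T:appl}\textup{(c)}]
We first show that $\phi_Y$ is surjective for compact $Y$. After twisting $Y$, a class in the target is represented by a map $T^{4m+2}\otimes Y\to T^2\otimes\KO$, with $m$ as large as we like. By Lemma \ref{L:compact} this map factors through $\Sigma^\infty\KSp$, and so through $\Sigma^\infty_+\KSp$. A symplectic bundle on an affine scheme is an orthogonal summand of a trivial one \cite[Lemma 10.4]{PW}. The group completion theorem therefore identifies $\Sigma^\infty_+\KSp$ with the telescope of $\bigoplus_nM(\cB_n)$ under addition of $\hyp$. Since $Y$ is compact, the class factors through an even object. It lies in the image of $\phi_Y$ by Lemma \ref{L:even}.

Now let $x\in h(Y)$ satisfy $\phi_Y(x)=0$. It involves finitely many maps $Y\to T^{2i}\otimes\MSp$. Together they form a map to an even object. Choose $Q'$ as in Lemma \ref{L:even}, so that $x$ is the restriction of some $x'\in h(Q')$. Let $C$ be the cofibre of $Y\to Q'$. The class $\phi_{Q'}(x')$ vanishes on $Y$, so it comes from $C$. By surjectivity it is the restriction of $\phi_C(z)$ for some $z\in h(C)$. Then $x'-z|_{Q'}$ lies in the kernel of $\phi_{Q'}$, and therefore vanishes on $Y$. So does $z|_{Q'}$. Hence $x=0$.

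Finally, let $X$ be a qcqs scheme, and let $Y\in\MS_X$ be a twist and shift of the unit. The functor $E\mapsto\mathrm{Map}(Y,E_X)$ on $\MS_\ZZ$ preserves finite limits and filtered colimits. It is therefore a filtered colimit of functors $\mathrm{Map}(Y_\alpha,-)$ with $Y_\alpha\in\MS_\ZZ$ compact. So in each bidegree the map of the theorem is a filtered colimit of components of the isomorphisms $\phi_{Y_\alpha}$.
\end{proof}

\end{document}
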